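\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\io}{\int_\Omega}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Separation from singularities without viscosity\\
for the two-dimensional no-slip thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the thin film equation with the no-slip mobility $u^3$ and a
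repulsive potential $F$ in a smooth planar domain. There is no viscosity
and no slip. If $\ln F(r)/|\ln r|^5\to\infty$ as $r\searrow0$, we prove,
under mild structure conditions, that every weak solution satisfying the
energy inequality is smooth and separated from $0$ at all positive times,
whatever the size of its energy. Uniqueness for positive times and a
smooth global attractor follow. For the power law
$F(r)=(\eps/r)^{\kappa-1}$ we obtain global smooth positive solutions
when $\kappa$ exceeds a multiple of the fourth power of the logarithm of
the size of the data. The main tool is a decay estimate for the
dissipation whose rate depends only logarithmically on the smallest
value of the mobility.
\end{abstract}

\noindent{\bf AMS subject classification:} 35K35, 35K65, 35B65, 37L30, 76A20.

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. We consider
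the system
\begin{align}
 &u_t-\dive(u^3\nabla w)=0,\label{eq1}\\
 &w=-\Delta u+F'(u)+\gamma(u)-g\label{eq2}
\end{align}
in $\Omega\times(0,\infty)$, with the conditions
\begin{equation}\label{eq3}
 u|_{t=0}=u_0\quad\text{in }\Omega,\qquad
 \dn u=u^3\dn w=0\quad\text{on }\partial\Omega .
\end{equation}
Here $u$ is the thickness of a liquid film on a flat substrate and $w$
is the pressure. The cubic mobility comes from the no-slip condition at
the substrate. The convex potential $F$ blows up at $0$ and models
short-range repulsion, $\gamma$ is a Lipschitz term which may model
attraction, and $g$ is a given force.

The repulsion is meant to keep the film from rupturing. Whether it does
so is the basic regularity question for the model, since the equation
is uniformly parabolic only while $u$ stays away from $0$. In one
dimension a strong enough repulsion makes every state of finite energy
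positive, and this leads to global smooth solutions and smooth
attractors \cite{BGW,WZ}. Even without a potential, one-dimensional
films with mobility $u^n$ stay positive for $n\ge4$ \cite{BF}, and
indeed for $n\ge87/38$ \cite{HJ}. In the physical dimension two the
energy controls neither $\min u$ nor a modulus of continuity.

Weak solutions in two and three dimensions were constructed by Gr\"un
\cite{Gr2} and by Schimperna and Zelik \cite{SZ}. The latter paper is
our starting point. Its main theorem states that, for suitable power
laws $F$, weak solutions separate from $0$ instantaneously if a
viscosity $\delta u_t$, $\delta>0$, is added to \eqref{eq2}. The proof
is a Moser iteration on \eqref{eq2}, which the viscosity turns into a
second order parabolic equation, and it does not apply when $\delta=0$.

Two other lines of work concern the inviscid equation in the plane.
Conti, Galimberti, Gatti and Giorgini \cite{CGGG}, correcting and
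extending \cite{BB}, proved uniqueness, regularity and separation for
the Cahn--Hilliard equation with a mobility that is bounded below.
Cornalba, Fischer and Maringov\'a Kokavcov\'a \cite{CFM} proved H\"older
continuity, but not positivity, for thin films with slip and without a
potential. That result rests on the weighted inequalities of Bernis
\cite{Be} and Gr\"un \cite{Gr1}, whose optimal range is $1/2<n<3$
\cite{GGU}. The no-slip mobility is therefore outside both theories.

Our purpose is to prove the separation, uniqueness and attractor
theorems for \eqref{eq1}--\eqref{eq3} with no viscosity.
Theorem~\ref{teoall} does this for all data of finite energy, provided
that $F$ grows at $0$ faster than $\exp(C|\ln r|^5)$ for every $C$.
This hypothesis concerns only the limit $r\searrow0$. In particular, a
Lennard-Jones pressure can be left unchanged above any prescribed
thickness. Theorem~\ref{teopower} treats exact power laws, with an
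exponent that depends polylogarithmically on the data. We know of no
earlier proof of positivity at all times for large no-slip films in two
dimensions. We do not settle the case of a fixed power law with
arbitrarily large data, nor the three-dimensional problem.

Let us describe the argument. As long as $h/2\le u\le h^{-2}$, the
dissipation rate $Y$ satisfies $Y'\le h^{-C}Y^2$, as in \cite{BB,CGGG}.
Gronwall's lemma then bounds $Y$ by $\exp(h^{-C})$, which would be
useful only for an exponentially singular $F$. We replace this bound by
$\exp(C|\ln h|^5)$ in three steps. First, we prove the Bernis--Gr\"un
inequalities at the endpoint $n=3$ with a loss $|\ln h|^2$, uniformly
in the potential. Second, we show that the distance between two states,
in the metric of the energy, is controlled by the dissipation between
them. This is the main step. Mobilities at different times are not
comparable, and the cutoff needed to compare them produces a term
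containing the singular pressure. If the \emph{later} state is taken as
the reference, that term is a weighted entropy production in the sense
of \cite{BF}, and it has a favourable sign. Third, a version in time of
Widman's hole-filling argument \cite{Wi} shows that the dissipation
cannot concentrate on short intervals.

Section~\ref{secmain} contains the hypotheses and the statements. The
estimates are derived in Section~\ref{secest}, and the theorems are
proved in Section~\ref{secsep}.

\section{Main results}\label{secmain}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm
of $L^2(\Omega)$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and
$v_\Omega$ for the mean of $v$. For $j=2,3$ we set
$H^j_N:=\{v\in H^j(\Omega):\dn v=0\}$. We always assume that
\begin{align}
 &\gamma\in C^\infty(\mathbb R)\cap W^{1,\infty}(\mathbb R),\qquad
   g\in C^\infty(\overline\Omega),\label{hpg}\\
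 &F=\ph^2,\quad \ph\in C^\infty(0,\infty),\quad \ph'<0,\quad
   \ph(\infty)=0,\quad r^2|\ph'(r)|\text{ is nonincreasing.}\label{hpF}
\end{align}
Condition \eqref{hpF} holds for $F(r)=cr^{1-\kappa}$ with $\kappa\ge3$.
Put $\eta:=-F'=2\ph|\ph'|$. From \eqref{hpF} we get $\ph''>0$ and
$\ph(r)=\int_r^\infty|\ph'|\le r|\ph'(r)|$. Hence
\begin{equation}\label{propF}
 -\eta'=F''\ge2(\ph')^2,\qquad (r^2\eta)'\le0,\qquad 2F(r)\le r\eta(r).
\end{equation}
With $\Gamma(r):=\int_0^r\gamma$, the energy and its convex part are
\[
 \calE(u):=E(u)+\io\big(\Gamma(u)-gu\big),\qquad
 E(u):=\io\Big(\frac{|\nabla u|^2}2+F(u)\Big).
\]
The sets of finite-energy data and of smooth data are
\begin{align*}
 \calX&:=\{u\in H^1(\Omega):\ u>0\text{ a.e.},\ F(u)\in L^1(\Omega)\},\\
 \calZ&:=\{u\in C^\infty(\overline\Omega):\ \min u>0,\
   \dn u=\dn(\Delta u+g)=0\}.
\end{align*}
For $u_0\in\calX$ with mean $m$, we measure the size of the data by
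\[
 M:=1+E(u_0)+m+m^{-1}+\|\gamma\|_{W^{1,\infty}}+\|g\|_\infty+\|\nabla g\|.
\]
We use weak solutions of the kind considered in \cite{SZ}, and we
require the energy inequality.

\begin{definition}
An \emph{energy solution} with datum $u_0\in\calX$ is a pair $(u,w)$
such that $u(t)\in\calX$ for all $t\ge0$, $u(0)=u_0$, and
\[
 u\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^2_N),\qquad
 w\in L^1(0,T;W^{1,1}(\Omega))
\]
for every $T>0$. Moreover, \eqref{eq2} holds almost everywhere,
\eqref{eq1} holds weakly with test functions in
$C_c^\infty(\overline\Omega\times(0,\infty))$, and
\begin{equation}\label{enin}
 \calE(u(t))+\int_s^t\!\io u^3|\nabla w|^2\le\calE(u(s))
 \quad\text{for all }t\ge s,
\end{equation}
both for $s=0$ and for almost every $s>0$.
\end{definition}

By a \emph{classical solution} we mean a positive solution which is of
class $C^{4+\alpha,1+\alpha/4}$ up to the initial time, for some
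$\alpha\in(0,1)$, and is smooth up to $\partial\Omega$ afterwards.

\begin{theorem}\label{teoall}
Assume \eqref{hpg}--\eqref{hpF}. Let $\ph''/|\ph'|$ be bounded on
$[1,\infty)$, and let
\begin{equation}\label{hpsuper}
 \lim_{r\searrow0}\frac{\ln F(r)}{|\ln r|^5}=\infty,\qquad
 \lim_{r\searrow0}\frac{r^2\ph''(r)}{|\ph'(r)|}=0 .
\end{equation}
Then every $u_0\in\calX$ is the datum of an energy solution. Every
energy solution is smooth on $\overline\Omega\times(0,\infty)$ and
satisfies
\begin{equation}\label{separation}
 \|u(t)\|_\infty+\|u^{-1}(t)\|_\infty\le Q(M,\tau^{-1})
 \quad\text{for all }t\ge\tau>0,
\end{equation}
where $Q$ is monotone and depends only on $\Omega$ and $F$. Two energy
solutions that agree at a positive time agree afterwards. If
$u_0\in\calZ$, the energy solution is unique, and it is a global
classical solution with a positive infimum.
\end{theorem}

\begin{corollary}\label{corattr}
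Under the same assumptions, for each $m>0$ the solutions with mean $m$
have a global attractor. It consists of uniformly positive functions,
is compact in every $C^j(\overline\Omega)$, and attracts in these norms
all energy solutions, uniformly for bounded initial energy.
\end{corollary}

\begin{remark}
Condition \eqref{hpF} says that $\ph$ is a convex increasing function of
$z=1/r$ which vanishes at $z=0$. An example for Theorem~\ref{teoall} is
$\ph=\Phi(1/r)$, where $\Phi(z)=z\exp(\ln^a(e+z))$ and $a>5$. We may
also take $\ph=cr^{(1-\kappa)/2}+\Phi_\eps(1/r)$ with $\kappa\ge3$,
where $\Phi_\eps$ is smooth and convex, vanishes for $z\le1/\eps$, and
has $\Phi_\eps''=\Phi''$ for large $z$. With a suitable $\gamma$, the
function $F'+\gamma$ then coincides for $r\ge\eps$ with
$Ar^{-3}-Br^{-9}$ or with $Ar^{-3}-Br^{-4}$, the pressures considered
in \cite{BGW,SZ}. The thickness $\eps>0$ is arbitrary and does not
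depend on the data.
\end{remark}

For exact power laws we have the following result. Here and below $w_0$
is the value of \eqref{eq2} at $u_0$.

\begin{theorem}\label{teopower}
There is $C=C(\Omega)$ with the following property. Assume \eqref{hpg},
let $F(r)=(\eps/r)^{\kappa-1}$ with $\eps\in(0,1]$, and let
\[
 \kappa\ge C\ln^4(M+\eps^{-1}).
\]
Then every energy solution is smooth and uniformly positive for
$t\ge e^{-\kappa}$. If also $u_0\in\calZ$ and
$\|u_0^{3/2}\nabla w_0\|\le e^\kappa$, there is a global classical
solution with a positive infimum, and it is the only energy solution.
\end{theorem}

For a fixed $u_0\in\calZ$ with $u_0\ge\eps$, all these conditions hold
when $\kappa$ is large. Both theorems follow from one quantitative
statement.

\begin{theorem}\label{teoquant}
There are $C_*\ge1$ and $h_*\in(0,1/3)$, depending only on $\Omega$,
with the following property. Assume \eqref{hpg}--\eqref{hpF}. Let
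$h\le h_*$, $L:=|\ln h|$ and $M\le h^{-1}$, and suppose that
\begin{align}
 &F(r)\ge r^{-8}\ \text{ for }r\le h,\qquad
  \ph''(r)\le h^{-2}|\ph'(r)|\ \text{ for }r\ge h/2,\label{B1}\\
 &\ln F(h)\ge C_*L^5.\label{B2}
\end{align}
Then, for $t\ge\exp(-L^5)$, every energy solution is smooth and
satisfies
\begin{equation}\label{box}
 h/2\le u\le h^{-2}.
\end{equation}
If $u_0\in\calZ$ and $1+\|u_0^{3/2}\nabla w_0\|^2\le\exp(2L^5)$, there
is a global classical solution satisfying \eqref{box} for all $t\ge0$,
and it is the only energy solution.
\end{theorem}

\section{A priori estimates}\label{secest}

In this section $h\le1/3$ and $L=|\ln h|$. We assume
\eqref{hpg}--\eqref{hpF}, \eqref{B1} and
\begin{equation}\label{size}
 m+m^{-1}+\|\gamma\|_{W^{1,\infty}}+\|g\|_\infty+\|\nabla g\|\le h^{-1}.
\end{equation}
We consider solutions with mean $m$ such that
\begin{equation}\label{enbound}
 E(u(t))+\int_0^t\!\io u^3|\nabla w|^2\le2h^{-3}.
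\end{equation}
The letters $c,C$ denote positive constants that depend only on
$\Omega$. The letter $K$ denotes a quantity of the form $h^{-C}$. All
of them may change from line to line, and none depends on $F$. We set
\[
 p:=\Delta u+\eta(u),\qquad k:=\nabla(\gamma(u)-g),\qquad
 Y:=1+\io u^3|\nabla w|^2 .
\]
Thus $\nabla w=k-\nabla p$ and $\|k\|\le K$.

\subsection{Estimates with polynomial constants}

\begin{lemma}\label{lemell}
At any time at which $u\in H^2_N$, $w\in W^{1,1}(\Omega)$, \eqref{eq2}
holds and $Y<\infty$, we have
\begin{equation}\label{ell}
 \|u\|_{H^2}+\|\eta(u)\|+\|w\|_{W^{1,1}}\le KY^{1/2}.
\end{equation}
Suppose in addition that \eqref{B2} holds, that $Y\le\exp(C_*L^5/2)$,
and that $h$ is small in terms of $C_*\ge1$ and $\Omega$. Then
$h/2<u<h^{-2}$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
By \eqref{B1} and \eqref{enbound}, $\io u^{-3}\le K$. Therefore
$\|\nabla w\|_1+\|\nabla p\|_1\le KY^{1/2}$, and Sobolev's inequality
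gives $\|p-p_\Omega\|\le KY^{1/2}$. In particular $\eta(u)\in L^2$. We
have $(\eta(u),\Delta u)\ge0$, as one sees by replacing $\eta(u)$ with
$\eta(u+\eps)$ and integrating by parts. Hence
$\|\Delta u\|^2\le(p-p_\Omega,\Delta u)$, so that
\[
 \|\Delta u\|+\|\eta(u)-\eta(u)_\Omega\|\le KY^{1/2}.
\]
The set $G=\{u\ge m/2\}$ has measure at least $1/K$, because
$m|\Omega|/2\le|G|^{1/2}\|u\|$. Integrating the second condition in
\eqref{B1} over $(r,\infty)$ gives $|\ph'|\le h^{-2}\ph$ for
$r\ge h/2$. Thus $\int_G\eta(u)\le2h^{-2}E(u)\le K$. This bounds
$\eta(u)_\Omega$ by $KY^{1/2}$ and proves \eqref{ell}.

Suppose that $\min u\le h/2$. Since $H^2(\Omega)\subset
C^{1/2}(\overline\Omega)$, we have $u\le h$ on the part of $\Omega$
within distance $(KY)^{-1}$ of a minimum point. There
$\eta(u)\ge\eta(h)\ge F(h)$, so \eqref{ell} gives $F(h)\le KY^{3/2}$.
For small $h$ this contradicts \eqref{B2}. Finally, the
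Brezis--Gallouet inequality \cite{BG} gives
\[
 \|u\|_\infty\le C(1+\|u\|_{H^1})\ln^{1/2}(2+\|u\|_{H^2})
 \le Ch^{-3/2}(C_*L^5)^{1/2}<h^{-2}.\qedhere
\]
\end{proof}

For the rest of the section $u$ is a classical solution satisfying
\eqref{box}. Then $\|u^{3/2}k\|\le K$, and
\begin{equation}\label{pY}
 D:=\io u^3|\nabla p|^2\le2Y+K,\qquad \|p\|_{H^1}\le KY^{1/2}.
\end{equation}
Since $-\ddt E(u)=(p,u_t)=\io u^3(\nabla w-k)\cdot\nabla w$, we also
have
\begin{equation}\label{dE}
 \tfrac12Y-K\le-\ddt E(u)\le2Y+K.
\end{equation}
By \eqref{propF},
$\|\Delta u\|^2+2\|\nabla\ph(u)\|^2\le-(\nabla p,\nabla u)\le KY^{1/2}$.
Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|\,\|v\|_{H^1}$ then
gives
\begin{equation}\label{L4}
 \|\nabla u\|_4+\|\ph(u)\|_4\le KY^{1/8}.
\end{equation}
The next estimate is of the type used in \cite{BB,CGGG}. We prove it in
order to track the constants.

\begin{lemma}\label{lemgron}
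For $t>0$ we have
\begin{equation}\label{gron}
 Y'+\|\nabla u_t\|^2\le KY^2,\qquad
 \|\nabla w\|_4^2\le KY^{1/2}\big(\|u_t\|+Y^{3/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta w=u^{-3}u_t-3u^{-1}\nabla u\cdot\nabla w$, and the
Neumann condition gives
$\|\nabla w\|_4^2\le C\|\nabla w\|\,\|\Delta w\|$. By Young's
inequality and \eqref{L4},
\[
 \|\Delta w\|\le K\|u_t\|+K\|\nabla u\|_4^2\|\nabla w\|
 \le K\big(\|u_t\|+Y^{3/4}\big).
\]
This proves the second inequality. Next,
\begin{align*}
 Y'&=-2\|\nabla u_t\|^2-2\io(F''(u)+\gamma'(u))u_t^2
     +3\io u^2u_t|\nabla w|^2\\
   &\le-2\|\nabla u_t\|^2+KY^{1/2}\|u_t\|^2+KY^2 .
\end{align*}
It remains to use
$\|u_t\|^2=-(u^3\nabla w,\nabla u_t)\le KY^{1/2}\|\nabla u_t\|$.
\end{proof}

\subsection{Weighted inequalities for the cubic mobility}

The first part of the next proof follows the method of
\cite{Be,Gr1}, with a logarithmic weight in place of a power.

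\begin{lemma}\label{lembernis}
At every time,
\begin{equation}\label{bernis}
 \io\Big(\frac{|\nabla u|^6}{u}+u|\nabla u|^2\big(|D^2u|^2+p^2\big)
   +u^2|\Delta u|^3\Big)\le CL^2Y+K .
\end{equation}
\end{lemma}

\begin{proof}
Put $A:=\io u|\nabla u|^2|D^2u|^2$ and $B:=\io|\nabla u|^6/u$. Let
$\Psi(r):=r(3L-\ln r)$. By \eqref{box} we have $Lu\le\Psi(u)\le5Lu$,
and $\Psi''(u)=-1/u$. Since $\nabla\Delta u=\nabla p-\eta'(u)\nabla u$
and $\eta'<0$,
\[
 J:=-\io\Psi|\nabla u|^2\nabla u\cdot\nabla\Delta u
 \le-\io\Psi|\nabla u|^2\nabla u\cdot\nabla p\le5L(BD)^{1/2}.
\]
Write $S:=\nabla u\cdot D^2u\nabla u$. We integrate by parts in $J$ in
two ways, and we integrate $\dive(\Psi'|\nabla u|^4\nabla u)$ over
$\Omega$. This gives
\begin{align*}
 J&=\io\Psi\big(|\nabla u|^2|\Delta u|^2+2S\Delta u\big)
    +\io\Psi'|\nabla u|^4\Delta u,\\
 J&=\io\Psi\big(|\nabla u|^2|D^2u|^2+2|D^2u\nabla u|^2\big)
    +\io\Psi'|\nabla u|^2S
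    -\int_{\partial\Omega}\Psi|\nabla u|^2\,\nabla u\cdot D^2u\,\boldsymbol n,\\
 B&=\io\Psi'\big(|\nabla u|^4\Delta u+4|\nabla u|^2S\big).
\end{align*}
Add the first identity to four times the second and use the third. We
have $2|S\Delta u|\le|\nabla u|^2|\Delta u|^2+|D^2u\nabla u|^2$.
Differentiating $\dn u=0$ along $\partial\Omega$ gives
$|\nabla u\cdot D^2u\,\boldsymbol n|\le C|\nabla u|^2$ there. Hence
\[
 B+4LA\le25L(BD)^{1/2}+K\int_{\partial\Omega}|\nabla u|^4 .
\]
By the trace inequality in $W^{1,1}$, the last term is at most
\[
 K\big(B^{2/3}+A^{1/2}B^{1/3}\big)\le\tfrac14(A+B)+K.
\]
Therefore $A+B\le CL^2D+K$.

Next let $P:=\max\{p,0\}$ and integrate
$\dive\big(u^2P(\eta(u)-P)\nabla u\big)$ over $\Omega$. On $\{p>0\}$ we
have $\eta(u)-P=-\Delta u$. Since $(r^2\eta)'\le0$, we obtain
\[
 \io u^2P|\Delta u|^2+2\io uP^2|\nabla u|^2
 \le-\io u^2(\Delta u+P)\nabla P\cdot\nabla u .
\]
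By Young's inequality both terms on the left are at most $C(A+D)$. Now
$|p|\le|\Delta u|$ where $p<0$, and $\Delta u\le P$ everywhere. We have
thus bounded $\io u|\nabla u|^2p^2$ and the integral of
$u^2|\Delta u|^3$ over $\{\Delta u>0\}$.

Finally let $V:=\max\{-\Delta u,0\}$ and integrate
$\dive(u^2V^2\nabla u)$. On $\{V>0\}$ we have
$\nabla V=\eta'(u)\nabla u-\nabla p$. Hence
\[
 \io u^2V^3\le2\io uV^2|\nabla u|^2-2\io u^2V\nabla p\cdot\nabla u
 \le C(A+D).
\]
The lemma follows from \eqref{pY}.
\end{proof}

\subsection{Comparison with a later state}

Define
\[
 U(u):=\big(2^{-1/2}\nabla u,\ \ph(u)\big)\in L^2(\Omega;\mathbb R^3),
 \qquad\text{so that }E(u)=\|U(u)\|^2 .
\]
The point of the next estimate is that no power of $h$ multiplies the
dissipation.

\begin{proposition}\label{proplater}
Let $t_1<t_2$ and $\tau:=t_2-t_1$. Then
\begin{equation}\label{later}
 \|U(u(t_1))-U(u(t_2))\|^2
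 \le CL^2\Big(\int_{t_1}^{t_2}Y+\tau Y(t_2)\Big)+K\tau .
\end{equation}
\end{proposition}

\begin{proof}
Set $v:=u(t_2)$, $\bar p:=p(t_2)$, $r:=u/v$ and $z:=u-v$. Let
\[
 N(t):=L^2\big(Y(t)+Y(t_2)\big)+K,\qquad d:=\int_{t_1}^{t_2}N,
\]
with $K$ sufficiently large. The quantity $D$ and the integrals in
\eqref{bernis} are at most $CN(t)$, both at time $t$ and at time $t_2$.
We must bound the left hand side of \eqref{later} by $Cd$.

We use the functions
\[
 \omega(r):=\begin{cases}0,&r\le1/2,\\ 4r-2,&1/2\le r\le1,\\ 2,&r\ge1,\end{cases}
 \qquad \theta(r):=\int_r^\infty\frac{\omega(s)}{s^3}\,ds,
 \qquad \Theta(r):=\int_1^r\theta .
\]
Then $0<\theta\le\min\{4,r^{-2}\}$, and $\theta=r^{-2}$ for $r\ge1$.
The function $q:=v\Theta(r)$ is a truncation of $z$. It satisfies
$q_t=\theta(r)u_t$ and $q(t_2)=0$.

\smallskip\noindent{\bf Step 1: the pressure.}
We claim that
\begin{equation}\label{step1}
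 (\bar p,q(t))\le Cd\quad\text{for all }t\in[t_1,t_2].
\end{equation}
Since $u^3\nabla\theta(r)=-v^2\omega\,(\nabla u-r\nabla v)$, equation
\eqref{eq1} gives
\begin{equation}\label{dpq}
 \ddt(\bar p,q)=-\io\big(u^3\theta\nabla\bar p
   +\bar p\,v^2r\omega\nabla v\big)\cdot\nabla w
   +\io\bar p\,v^2\omega\,\nabla u\cdot\nabla w .
\end{equation}
We have $u^{3/2}\theta\le Cv^{3/2}$ and
$u^{-3/2}v^2r\omega\le Cv^{1/2}$. The first integral is therefore at
most
\[
 C\big(\|v^{3/2}\nabla\bar p\|+\|v^{1/2}\bar p\nabla v\|\big)
 \|u^{3/2}\nabla w\|\le CN
\]
in absolute value.

We split the second integral according to the sign of $\bar p$. Where
$\bar p<0$ we have $|\bar p|\le|\Delta v|$, and $v\le2u$ wherever
$\omega\ne0$. This part is thus at most
\[
 C\|v^{2/3}\Delta v\|_3\,\|u^{-1/6}\nabla u\|_6\,\|u^{3/2}\nabla w\|\le CN
\]
in absolute value. The other part is
$\io\zeta\nabla u\cdot(k-\nabla p)$, where
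$\zeta:=\bar p^+v^2\omega(r)\ge0$ and $\bar p^+:=\max\{\bar p,0\}$.
By \eqref{pY} and Young's inequality,
\[
 \Big|\io\zeta\nabla u\cdot k\Big|\le K\|\bar p\|_3\|\nabla u\|_6
 \le Y(t_2)+\io\frac{|\nabla u|^6}u+K\le CN .
\]
For the remaining term we only need a lower bound. Integration by parts
gives
\begin{align}
 -\io\zeta\nabla u\cdot\nabla p
 &=\io\zeta\big(|\Delta u|^2+F''(u)|\nabla u|^2\big)
   +\io\Delta u\,\nabla u\cdot\nabla\zeta\notag\\
 &\ge-CN^{1/2}\|u^{-1/2}\nabla\zeta\|.\label{entropy}
\end{align}
Here
\[
 \nabla\zeta=v^2\omega\nabla\bar p^+
   +\bar p^+v(2\omega-r\omega')\nabla v+\bar p^+v\omega'\nabla u .
\]
After multiplication by $u^{-1/2}$, the first two terms are bounded by
$C\big(v^{3/2}|\nabla\bar p|+v^{1/2}|\bar p||\nabla v|\big)$. The third
vanishes unless $v/2\le u\le v$. On that set
$\eta(v)\le\eta(u)=p-\Delta u$, so that
\[
 u^{-1/2}\bar p^+v|\omega'||\nabla u|
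 \le Cv^{2/3}|\Delta v|\,u^{-1/6}|\nabla u|
   +Cu^{1/2}|\nabla u|\big(|p|+|\Delta u|\big).
\]
Lemma~\ref{lembernis} now gives $\|u^{-1/2}\nabla\zeta\|^2\le CN$. We
conclude from \eqref{dpq} and \eqref{entropy} that
$\ddt(\bar p,q)\ge-CN$. Integration over $(t,t_2)$ proves
\eqref{step1}.

\smallskip\noindent{\bf Step 2: the energy.}
By \eqref{dE}, $E(u)-E(v)\le Cd$. We add \eqref{step1} and use
$\bar p=\Delta v+\eta(v)$ to get
\begin{equation}\label{sum}
 \io\Big(\frac{|\nabla u|^2-|\nabla v|^2}2-\nabla v\cdot\nabla q\Big)
 +\io\big(F(u)-F(v)+\eta(v)q\big)\le Cd .
\end{equation}
The second integrand equals
\[
 \big(\ph(u)-\ph(v)\big)^2
 +2v\ph(v)\int_1^r\big(\theta(s)|\ph'(v)|-|\ph'(sv)|\big)\,ds .
\]
By \eqref{hpF} and the properties of $\theta$, the function under the
last integral is nonnegative for $s\ge1$ and nonpositive for $s\le1$.
That integral is therefore nonnegative.

Since $\nabla q=\theta\nabla u+(\Theta-r\theta)\nabla v$, the first
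integrand in \eqref{sum} equals
\[
 \tfrac12|\nabla u-\theta\nabla v|^2-\beta(r)|\nabla v|^2,\qquad
 \beta:=\tfrac12(1+\theta^2)+\Theta-r\theta .
\]
The function $\beta$ is bounded, $\beta(1)=0$, and
$\beta'=\theta'(\theta-r)$. Hence
\[
 |\beta|+(\theta-1)^2\le C\chi,\qquad\text{where }
 \chi(r):=\Big(\frac{r-1}{r+1}\Big)^2 .
\]
It follows from \eqref{sum} that
\begin{equation}\label{step2}
 \|U(u(t))-U(v)\|^2\le C\big(d+X(t)\big),\qquad
 X:=\io\chi(r)|\nabla v|^2 .
\end{equation}

\smallskip\noindent{\bf Step 3: the truncation error.}
Let $X^*:=\max_{[t_1,t_2]}X$ and $Z:=\io v^{1/2}\chi(r)$. Since
$\chi\le1$, H\"older's inequality and \eqref{bernis} give
\begin{equation}\label{XZ}
 X\le\Big(\io\frac{|\nabla v|^6}v\Big)^{1/3}Z^{2/3}
 \le C(d/\tau)^{1/3}Z^{2/3}.
\end{equation}
Testing \eqref{eq1} with $v^{-1/2}\chi'(r)$, we find
\[
 Z'=-\io u^{3/2}\nabla w\cdot r^{3/2}
   \Big(\chi''\nabla z-\big((r-1)\chi''+\tfrac12\chi'\big)\nabla v\Big).
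\]
We have $\chi'=4(r-1)(r+1)^{-3}$ and $\chi''=8(2-r)(r+1)^{-4}$. Thus
\[
 r^{3/2}|\chi''|\le C,\qquad
 r^{3/2}\big(|r-1||\chi''|+|\chi'|\big)\le C\chi^{1/2}.
\]
With \eqref{step2} this gives $|Z'|\le CY^{1/2}(d+X^*)^{1/2}$. As
$Z(t_2)=0$, we get $Z^2\le C\tau d\,(d+X^*)$. Then \eqref{XZ} yields
$(X^*)^3\le Cd^2(d+X^*)$, and so $X^*\le Cd$. Inserting this in
\eqref{step2} completes the proof.
\end{proof}

\subsection{Decay of the dissipation}

Fix $K_0=h^{-C}$ at least as large as the constant $K$ in
\eqref{later}. Given a time $T$ and $0<\tau\le\min\{T,1\}$, put
\[
 I(\tau):=\int_{T-\tau}^T(Y+K_0).
\]
By \eqref{enbound}, $\tau\le I(\tau)\le K$.

\begin{proposition}\label{propdecay}
There is $\lambda\in(0,1)$, depending only on $h$ and $\Omega$, such
that $|\ln\lambda|\le CL$ and
\begin{equation}\label{decay}
 I(\lambda\tau)\le(1-cL^{-3})\,I(\tau).
\end{equation}
\end{proposition}

\begin{proof}
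Let $\lambda=2^{-n-1}$, with $n\ge1$ to be chosen. For $j=0,\dots,n$ let
$d_j$ be the integral of $Y+K_0$ over
$[T-2^{-j}\tau,\,T-2^{-j-1}\tau]$. Choose $t_j$ in this interval with
$2^{-j-1}\tau\,Y(t_j)\le d_j$. Proposition~\ref{proplater} gives
\[
 \|U(u(t_j))-U(u(t_{j-1}))\|^2\le CL^2(d_{j-1}+d_j).
\]
Write $v_0:=u(t_0)$, $v_1:=u(t_n)$, $v_2:=u(T)$, and set
$U_i:=U(v_i)$ and $x_i:=\|U_i-U_0\|$. The triangle and Cauchy--Schwarz
inequalities give
\begin{equation}\label{chain}
 x_1^2\le CnL^2\big(I(\tau)-I(\lambda\tau)\big).
\end{equation}

We now estimate the energy lost after time $t_n$. Let $z:=v_1-v_2$.
Expanding the squares, we have
\begin{align}
 E(v_1)-E(v_2)&=x_1^2-x_2^2+2(U_0,U_1-U_2)\notag\\
  &=x_1^2-x_2^2-(p(t_0),z)+R,\label{expand}
\end{align}
where
\[
 R:=2\io\ph(v_0)\int_{v_2}^{v_1}\big(\ph'(s)-\ph'(v_0)\big)\,ds .
\]
By \eqref{eq1}, $z=-\dive H$ with $H:=\int_{t_n}^Tu^3\nabla w\,dt$, and
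$H\cdot\boldsymbol n=0$ on $\partial\Omega$. Abbreviate $I=I(\tau)$.
Since $T-t_n\le2\lambda\tau$, we have
\[
 \|H\|^2\le K\lambda\tau I,\qquad Y(t_0)\le2I/\tau .
\]
Consequently,
\begin{equation}\label{linear}
 |(p(t_0),z)|\le\|\nabla p(t_0)\|\,\|H\|\le K\lambda^{1/2}I .
\end{equation}

For $s$ between $v_1$ and $v_2$, \eqref{B1} and the monotonicity of
$\ph$ give
\[
 |\ph'(s)-\ph'(v_0)|\le h^{-2}|\ph(s)-\ph(v_0)|
 \le h^{-2}\sum_{i=1,2}|\ph(v_i)-\ph(v_0)| .
\]
Hence $|R|\le K\|\ph(v_0)\|_4\|z\|_4(x_1+x_2)$. The function $z$ has
zero mean and $\|z\|^2\le\|H\|\,\|\nabla z\|$, so
$\|z\|_4\le C\|H\|^{1/4}\|\nabla z\|^{3/4}$. Also
$\|\nabla z\|\le\sqrt2(x_1+x_2)$. Using \eqref{L4}, Young's inequality
and $I\le K$, we obtain
\begin{equation}\label{rem}
 |R|\le K(I/\tau)^{1/8}(\lambda\tau I)^{1/8}(x_1+x_2)^{7/4}
 \le x_1^2+x_2^2+K\lambda I .
\end{equation}

On the other hand, \eqref{dE} gives
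$E(v_1)-E(v_2)\ge\frac12I(\lambda\tau)-K\lambda\tau$. Combining this
with \eqref{chain}--\eqref{rem} and $\tau\le I$, we arrive at
\[
 I(\lambda\tau)\le CnL^2\big(I(\tau)-I(\lambda\tau)\big)
   +K\lambda^{1/2}I(\tau).
\]
The constants do not depend on $n$. We can therefore choose $n\le CL$
such that $K\lambda^{1/2}\le1/2$. Then
$(CL^3+1)I(\lambda\tau)\le(CL^3+\frac12)I(\tau)$, which is
\eqref{decay}.
\end{proof}

\section{Separation from singularities and uniqueness}\label{secsep}

\subsection{Global classical solutions}

We use two standard facts from parabolic theory \cite{So,Lu}.

First, each $u_0\in\calZ$ gives rise to a unique maximal classical
solution. Indeed, the equation is uniformly parabolic near a positive
function, the boundary conditions $\dn u=0$ and $\dn\Delta u=-\dn g$
are linear, and $u_0$ is compatible with them.

Second, suppose that $\|u\|_{H^3}+\|u^{-1}\|_\infty\le C_1$ on the
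interval of existence. Then the solution is global, and for
$t\ge\tau>0$ each of its derivatives is bounded in terms of $C_1$,
$\tau$ and the equation. To see this, note that $\nabla u$ is bounded.
Moreover $u_t$ is bounded in $(H^1(\Omega))^*$, so $u$ is H\"older
continuous in space and time. Thus $u$ solves a linear equation with
principal part $\partial_t+u^3\Delta^2$, with bounded lower order
coefficients and a bounded right hand side. The $L^q$ estimates and
then the Schauder estimates apply.

\begin{proposition}\label{propglobal}
There are $C_*$ and $h_*$, depending only on $\Omega$, with the
following property. Let $h\le h_*$ and assume \eqref{hpg}--\eqref{hpF},
\eqref{B1}--\eqref{B2} and \eqref{size}. Let $u_0\in\calZ$ satisfy
$E(u_0)\le h^{-3}$ and $Y(0)\le\exp(2L^5)$. Then the classical solution
is global. It satisfies \eqref{box} and $Y\le\exp(C_*L^5/2)$ at all
times.
\end{proposition}

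\begin{proof}
Mass is conserved, so \eqref{size} gives
\begin{equation}\label{EE}
 |\calE(u)-E(u)|\le|\Omega|h^{-2}.
\end{equation}
For small $h$, the energy equality therefore implies \eqref{enbound}.

Suppose that \eqref{box} holds on $[0,T]$. We claim that
\begin{equation}\label{Ybound}
 Y(T)\le\exp(C_2L^5),
\end{equation}
where $C_2\ge3$ depends only on $\Omega$. Let $K_1$ be the constant in
the first inequality of \eqref{gron}, and let $\tau_0:=\exp(-3L^5)$.
For small $h$ we have $K_1Y(0)\tau_0\le1/2$. If $T\le\tau_0$, then
\eqref{gron} gives $Y(T)\le2Y(0)$, and the claim holds.

If $T>\tau_0$, we iterate \eqref{decay} to get
\[
 I(\lambda^j\tau_0)\le K\exp(-cjL^{-3}).
\]
The right hand side is at most $1/K_1$ for some $j\le CL^4$. Put
$\tau_1:=\lambda^j\tau_0$, so that $\tau_1\ge\exp(-CL^5)$. There is
$s\in[T-\tau_1,T]$ with $Y(s)\le1/\tau_1$. By \eqref{gron},
\[
 Y(T)\le Y(s)\exp\big(K_1I(\tau_1)\big)\le e/\tau_1 .
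\]
This proves \eqref{Ybound}.

Now set $C_*:=2C_2$ and then choose $h_*$ small. By Lemma~\ref{lemell},
the inequalities \eqref{box} are strict at $t=0$. If they hold on
$[0,T]$, they are strict at time $T$, by \eqref{Ybound} and the same
lemma. By continuity, \eqref{box} and \eqref{Ybound} hold on the whole
interval of existence. Finally $\Delta u=p-\eta(u)$ is bounded in
$H^1(\Omega)$ by \eqref{pY}. Hence $u$ is bounded in $H^3(\Omega)$, and
the solution is global.
\end{proof}

\subsection{Proof of Theorem~\ref{teoquant}}

Let $(u,w)$ be an energy solution. Its mass is conserved. By
\eqref{enin}, \eqref{EE} and $M\le h^{-1}$, the left hand side of
\eqref{enbound} is at most $h^{-3}/2$ for small $h$. We compare $u$
with classical solutions by the relative energy method; see
\cite{BEHL} for the case of a nondegenerate mobility.

\begin{lemma}\label{lemws}
Let \eqref{enin} hold for $s=t_0$, and let $u(t_0)\ge h/2$. Let
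$(\hat u,\hat w)$ be a solution given by Proposition~\ref{propglobal},
starting at time $t_0$ and with the same mean as $u$. Then, for
$t_0\le t\le T$,
\[
 \|u(t)-\hat u(t)\|_{H^1}\le C_T\|u(t_0)-\hat u(t_0)\|_{H^1},
\]
where $C_T$ depends only on $T$, $h$ and the equation.
\end{lemma}

\begin{proof}
In this proof constants may depend on $T$, $h$ and the equation. By
Proposition~\ref{propglobal} and Lemma~\ref{lemgron}, $\nabla\hat u$ is
bounded, and $\|\nabla\hat w\|_4$ and $\|\hat u_t\|_4$ are bounded in
$L^2(t_0,T)$. By \eqref{ell} and the Brezis--Gallouet inequality, the
same is true of $\|\eta(u)\|$ and $\|u\|_\infty^{3/2}$.

Take a smooth function $\xi$ with values in $[0,1]$, equal to $1$ near
$0$ and to $0$ on $[h/4,\infty)$. Put $W_1:=\xi F\ge0$ and
$W_2:=(1-\xi)F+\Gamma$. By \eqref{B1}, $W_2''$ is bounded. Set
\[
 z:=u-\hat u,\qquad \sigma:=W_2'(u)-W_2'(\hat u),\qquad
 \psi:=w-\hat w-\sigma=-\Delta z+W_1'(u),
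\]
and consider
\begin{align*}
 \mathcal R&:=\frac12\|\nabla z\|^2+\io W_1(u)\\
 &=\calE(u)-\io\Big(\nabla\hat u\cdot\nabla u
   -\frac{|\nabla\hat u|^2}2+W_2(u)-gu\Big).
\end{align*}
We have $u\in L^2(0,T;W^{1,4}(\Omega))$ and
$u^3\nabla w\in L^2(0,T;L^{4/3}(\Omega))$. The last integral can
therefore be differentiated by the chain rule, as one sees by
mollifying in time. Together with \eqref{enin}, this gives
$\mathcal R(t)\le\mathcal R(t_0)+\int_{t_0}^t\mathcal G$, where
\begin{align*}
 \mathcal G&=-\io u^3\nabla w\cdot\nabla\psi+(\hat u_t,\Delta z)\\
 &=-\io u^3|\nabla\psi|^2
   -\io\big(u^3\nabla\sigma+(u^3-\hat u^3)\nabla\hat w\big)\cdot\nabla\psi
   +(\hat u_t,W_1'(u))\\
 &\le\io u^3|\nabla\sigma|^2
   +\io\frac{(u^3-\hat u^3)^2}{u^3}|\nabla\hat w|^2+(\hat u_t,W_1'(u)).
\end{align*}

The first term is at most $C\|u\|_\infty^3\|z\|_{H^1}^2$. Let
$S:=\{u<h/4\}$. On $S$ we have $|z|\ge h/4$, so
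$|S|^{1/8}\le C\|z\|_{16}^2\le C\|z\|_{H^1}^2$. Outside $S$ we have
$u^{-3}(u^3-\hat u^3)^2\le C(1+u)z^2$. Moreover
$\int_Su^{-6}\le C|S|^{1/4}$, because $\io u^{-8}\le C$ by \eqref{B1}.
The second term is thus at most $C\|\nabla\hat w\|_4^2\|z\|_{H^1}^2$.
Since $W_1'(u)$ vanishes outside $S$, the third is at most
\[
 \|\hat u_t\|_4\,\|W_1'(u)\|\,|S|^{1/4}
 \le C\|\hat u_t\|_4\big(1+\|\eta(u)\|\big)\|z\|_{H^1}^2 .
\]
As $z$ has zero mean, $\|z\|_{H^1}^2\le C\mathcal R$. Also
$W_1(u(t_0))=0$. Gronwall's lemma completes the proof.
\end{proof}

The last assertion of Theorem~\ref{teoquant} follows from
Proposition~\ref{propglobal} and Lemma~\ref{lemws} with $t_0=0$.

For the first assertion, choose $t_0\in(0,\exp(-L^5))$ such that
\eqref{enin} holds for $s=t_0$, Lemma~\ref{lemell} applies at $t_0$,
and
\[
 Y(t_0)\le1+h^{-3}\exp(L^5)<\exp(2L^5).
\]
By Lemma~\ref{lemell}, $h/2<u(t_0)<h^{-2}$. Hence
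$w(t_0)\in H^1(\Omega)$ and $u(t_0)\in H^3_N$. Approximate
$\Delta u(t_0)+g$ in $H^1(\Omega)$ by the partial sums of its expansion
in Neumann eigenfunctions. Solving the corresponding Neumann problems,
we obtain $u_{0,j}\in\calZ$ with mean $m$ and $u_{0,j}\to u(t_0)$ in
$H^3(\Omega)$.

For large $j$, Proposition~\ref{propglobal} gives global classical
solutions $u_j$ with $u_j(t_0)=u_{0,j}$. They satisfy \eqref{box}, and
their derivatives are bounded uniformly in $j$ for $t\ge t_0+\tau$, for
each $\tau>0$. By Lemma~\ref{lemws}, $u_j(t)\to u(t)$ for every
$t\ge t_0$. Thus $u$ is smooth and satisfies \eqref{box} for $t>t_0$.
\qed

\subsection{Proof of Theorems~\ref{teoall} and \ref{teopower} and of
Corollary~\ref{corattr}}

\begin{proof}[Proof of Theorem~\ref{teoall}]
The hypotheses imply \eqref{B1}--\eqref{B2} for all sufficiently small
$h$. Given $M$ and $\tau$, take such an $h\le h_*$ with $M\le h^{-1}$
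and $\exp(-L^5)\le\tau/2$. Theorem~\ref{teoquant} gives smoothness and
\eqref{separation}. Its proof also bounds every derivative of $u$ for
$t\ge\tau$ in terms of $M$, $\tau$ and the equation. If $u_0\in\calZ$,
we take $h$ so small that also $Y(0)\le\exp(2L^5)$, and we obtain the
last assertion. Uniqueness for positive times follows from the
uniqueness of classical solutions.

It remains to prove existence for $u_0\in\calX$. We add a small
constant to $u_0$, apply the Neumann heat semigroup for a short time,
and approximate the result in $H^3(\Omega)$ as above. This gives
$u_{0,j}\in\calZ$ with $u_{0,j}\to u_0$ in $H^1(\Omega)$ and
$\calE(u_{0,j})\to\calE(u_0)$. Let $(u_j,w_j)$ be the corresponding
global classical solutions. By the bounds just proved, a subsequence
converges with all derivatives, locally uniformly for $t>0$, to a
positive smooth solution $(u,w)$.

By the energy equality, $u_j$ is bounded in $L^\infty(0,T;H^1(\Omega))$
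and $\partial_tu_j$ is bounded in $L^2(0,T;(W^{1,4}(\Omega))^*)$. Hence
$u_j\to u$ in $C([0,T];L^2(\Omega))$, and $u(0)=u_0$. Estimate
\eqref{ell} gives the required integrability of $u$ and $w$ near
$t=0$. Inequality \eqref{enin} is an equality for $s>0$, and for $s=0$
it follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teopower}]
Put $L:=(\kappa/(4C_*))^{1/4}$ and $h:=e^{-L}$. Since $M\ge3$, a large
enough $C$ ensures that
\[
 \kappa\ge17,\qquad L^5\ge2\kappa,\qquad
 h\le\min\big\{h_*,\,M^{-1},\,\eps^2,\,(\kappa+1)^{-1}\big\}.
\]
For $r\le h$ we have $\eps/r\ge r^{-1/2}$. Hence $F(r)\ge r^{-8}$, and
$\ln F(h)\ge(\kappa-1)L/2\ge C_*L^5$. For $r\ge h/2$ we have
$\ph''/|\ph'|=(\kappa+1)/(2r)\le h^{-2}$. Thus
Theorem~\ref{teoquant} applies and gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corattr}]
Constants now depend on $m$ and on the equation. To obtain
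dissipativity we argue as in \cite{SZ}. By \eqref{propF},
$\eta(r)(m-r)\ge2F(r)-C$ for all $r>0$. Testing \eqref{eq2} with $u-m$
at a positive time, we therefore get
\[
 2E(u)\le C+(w,u-m)\le C+C\|\nabla w\|_1\|\nabla u\| .
\]
Since $r^{-3}\le C+F(r)^{1/2}$, it follows that
\[
 E(u)\le C+C\|\nabla w\|_1^2
 \le C+C\big(1+E(u)\big)^{1/2}\io u^3|\nabla w|^2 .
\]
The difference $\calE-E$ is bounded. Hence there is $R_0$ such that
$\ddt\calE(u)\le-1$ whenever $\calE(u)\ge R_0$. Every energy solution
thus enters $\{\calE\le R_0\}$ in a time controlled by its initial
energy, and it stays there.

Let $\mathcal B$ be the closure in $H^1(\Omega)$ of the set of states
$u(t)$ with $t\ge1$, $u_\Omega=m$ and $\calE(u(0))\le R_0$. This set is
absorbing. By the proof of Theorem~\ref{teoall}, it is uniformly
positive and compact in every $C^j(\overline\Omega)$. By
Lemma~\ref{lemws}, the classical solutions define a continuous
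semigroup on $\mathcal B$. The $\omega$-limit set of $\mathcal B$ is
then the global attractor \cite[Chapter~I]{Te}.
\end{proof}

\end{document}
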